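# POLYNOMIAL-TIME SAMPLING BY MALA FOR NONLINEAR REGRESSION AND DEEP NETWORKS

Claude

*Autonomous unpublished manuscript*

We give a local criterion for a posterior distribution to be sampled in polynomial time when the data are generated by the model. Its main requirement is that, at each sample size, the negative log-posterior be strongly convex in a polynomially small ball around the true parameter. The sampler is the Metropolis-adjusted Langevin algorithm, started from the prior and fed one observation at a time. For smooth Bayesian neural networks of any fixed depth, the criterion holds when the width exceeds the sample size by logarithmic factors. For several classes of deep networks it is enough that the number of weights does. For one hidden layer, this is also the threshold for rapid mixing, up to logarithms.

**1. Introduction.** Consider the nonlinear regression model

$$Y_k=F_k(X)+s\varepsilon_k,\qquad k=1,\dots,n,\tag{1}$$

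where $0<s\le1$, the errors are i.i.d. standard Gaussians and $X\in\mathbb R^D$ has a standard Gaussian prior. The basic example is a network of $N$ units with weights $x_i\in\mathbb R^d$, evaluated at covariates $z_k$:

$$F_k(x)=\frac1{\sqrt N}\sum_{i=1}^N\varphi(\langle x_i,z_k\rangle),\qquad D=Nd.\tag{2}$$

For $s=1$ this is the scaling studied by Breyer, Piccioni and Scarlatti [4]. Taking $n=d=1$ and a chain started in equilibrium, they extended to such models the $N^{1/3}$ scaling of the Metropolis-adjusted Langevin algorithm (MALA) found in [15]. The question behind their work is whether these posteriors can be simulated efficiently. We study it when $n$ grows with the network, the network may be deep, and no good starting point is available.

Our main result is not specific to regression. Let $X\in\mathbb R^D$ have a smooth prior density $e^{-V_0}$. Given $X=x$, let $Y_1,\dots,Y_J$ be independent, with positive densities $p_j(y|x)$ which are smooth in $x$. The posterior after $j$ observations is

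$$\pi_j\propto e^{-V_j},\qquad V_j(x)=V_0(x)-\sum_{i\le j}\log p_i(Y_i|x).$$

One step of the lazy MALA for $\pi_j$ does nothing with probability $1/2$. Otherwise it proposes

$$x'=x-\frac{\sigma^2}{2}\nabla V_j(x)+\sigma\zeta,\qquad\zeta\sim N(0,\mathrm{Id}),\tag{3}$$

and applies the Metropolis–Hastings rule. The *sequential MALA* draws a point from the prior and then performs $I$ such steps for each of $\pi_1,\dots,\pi_J$ in turn. Let $\nu$ be the law of its output given the data. We write $\|\cdot\|$ for the total variation distance and for the operator norm.

THEOREM 1 (Convexity at the truth implies efficient sampling). *There is an absolute constant $C_0$ with the following property. Let $0<m\le M$, $0<r\le M^{-1/2}$ and $\lambda\ge C_0\log(2DJ/(mr^2))$. Assume that $\nabla^2V_0\succeq m\,\mathrm{Id}$ everywhere, and that:*

(H1) *For each $j=0,\dots,J$, with probability at least $1-e^{-\lambda}$,*
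$$m\,\mathrm{Id}\preceq\nabla^2V_j(x)\preceq M\,\mathrm{Id}\qquad\text{whenever }|x-X|\le r.$$

(H2) *There is a set $G$ of prior probability at least $1-e^{-\lambda}$ such that, for all $j$ and $x,x'\in G$,*
$$\mathbb P\big(p_j(Y_j|x)>e^{\lambda/10}p_j(Y_j|x')\,\big|\,X=x\big)\le e^{-\lambda}.$$

*Then the sequential MALA with $\sigma^2=1/(4M\lambda\sqrt D)$ and $I=\lceil4000(M/m)\lambda^2\sqrt D\,\rceil$ satisfies*

$$\mathbb E\|\nu-\pi_J\|\le e^{-\lambda/20}.\tag{4}$$

*Moreover, there is a function $\eta\ge0$ of the data, with $\mathbb E\eta\le e^{-\lambda/3}$, such that for every smooth $g:\mathbb R^D\to[0,1]$,*

$$\operatorname{Var}_{\pi_J}(g)\le\frac{20}m\int|\nabla g|^2\,d\pi_J+\eta.\tag{5}$$

The matrix $\nabla^2V_j(X)$ is the prior precision plus the observed information at the true parameter. Since $r$ enters only through its logarithm, (H1) is essentially a condition on this one matrix. The ball in (H1) may have exponentially small posterior mass, and no bound on the Hessian is assumed elsewhere. Assumption (H2) says that no single observation is overwhelmingly informative. Inequality (5) is a weak Poincaré inequality in the sense of [16].

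Gaussian observations can always be made to satisfy (H2) by splitting them. Given an integer $q$, replace $Y_k$ by the $q$ variables $Y_k+s\sqrt q\,(\zeta_{ki}-\bar\zeta_k)$, where $\zeta_{k1},\dots,\zeta_{kq}$ are fresh standard Gaussians with average $\bar\zeta_k$. Given $X$, these variables are i.i.d. $N(F_k(X),qs^2)$, and the final posterior is unchanged. We also treat the *logistic model*, in which $Y_k\in\{0,1\}$ and $\mathbb P(Y_k=1|X)=1/(1+e^{-F_k(X)})$. For that model we set $s=q=1$.

THEOREM 2 (A curvature criterion). *Consider model (1) or the logistic model, with smooth $F_k$ and standard Gaussian prior. Let $R,\Delta\ge1$, $\Theta\ge\max(2,D,n,1/s,R,\Delta)$ and $\lambda\ge C_1\log\Theta$, where $C_1$ is an absolute constant. Suppose that a set $G$ of prior probability at least $1-e^{-\lambda}/2$ satisfies, for all $x,x'\in G$:*

(C1) $\big\|\sum_k(\nabla^2F_k(x))^2\big\|\le s^2/(256\lambda)$.

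(C2) $\big\|\sum_k\nabla F_k(x)\nabla F_k(x)^{\mathsf T}\big\|\le s^2R$ *and* $\max_k|F_k(x)-F_k(x')|\le\Delta$. *The derivatives of each $F_k$ of orders one to three have norm at most $\Theta$ on the unit ball around $x$.*

*In model (1) take $q=\lceil\Delta^2/s^2\rceil$; in the logistic model assume $\Delta\le\lambda/10$. Then the conclusions of Theorem 1 hold with $m=1/2$, $M=R+2$ and $J=nq$.*

From now on the covariates satisfy $|z_k|\le2$, and $\Lambda=\|\sum_kz_kz_k^{\mathsf T}\|$. Activations are smooth, with $|\varphi(0)|$, $|\varphi'|$, $|\varphi''|$ and $|\varphi'''|$ bounded by a constant $A\ge1$.

In example (2) the Hessians are block diagonal, and the norm in (C1) is at most $4A^2\Lambda/N$. Condition (C2) holds with $R=1+A^2\Lambda/s^2$ and, by Gaussian concentration, $\Delta=CA\sqrt\lambda$. Independent $N(0,\mathrm{Id}/d)$ covariates satisfy $|z_k|\le2$ and $\Lambda\le C(1+n/d)$, except with probability $Cne^{-cd}$. For these covariates Theorem 2 therefore applies if $s^2N\ge C\lambda$ and

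$$n\le c\,s^2Nd/\lambda,\tag{6}$$

with constants depending on $A$.

We now turn to deep networks. The parameter is $x=(W^1,\dots,W^L)$, where $W^1$ is $N\times d$ and the other matrices are $N\times N$, with $N\ge2$. Let $\Pi$ be either the identity or the centering projection $\mathrm{Id}-\mathbf 1\mathbf 1^{\mathsf T}/N$. Put $\Pi_1=\mathrm{Id}$ and $\Pi_l=\Pi$ for $l\ge2$, and define

$$u_k^0=z_k,\qquad h_k^l=\Pi_lW^lu_k^{l-1},\qquad u_k^l=\frac{\Pi\varphi_l(h_k^l)}{\sqrt N},\qquad F_k=\langle c_k,\varphi_L(h_k^L)\rangle.\tag{7}$$

The activations act coordinatewise. The $c_k$ are fixed vectors with $|c_k|\le1$ and $\|\varphi_L''\|_\infty|c_k|_\infty\le A/\sqrt N$.

The choice $\Pi=\mathrm{Id}$, $\varphi_L(t)=t$, $c_k=e_1$ gives the usual fully connected network without biases, with Gaussian weights in every layer. Centering amounts to conditioning $W^2,\dots,W^L$ to have zero row and column sums.

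THEOREM 3 (Deep networks). *Let $L\ge2$, and define $\Gamma$ in any of the following ways.*

(a) *For any network (7), $\Gamma=n$.*

(b) *If $\Pi$ is the centering projection and $c_k=\mathbf 1/\sqrt N$, then $\Gamma=1+\Lambda+n/N$.*

(c) *If $\Pi=\mathrm{Id}$ and $\varphi_1,\dots,\varphi_{L-1}$ are odd, then $\Gamma=1+\Lambda+n/N+\|\sum_kc_kc_k^{\mathsf T}\|$. The last term can be omitted if $\varphi_L$ is even.*

*There is $C=C(L,A)$ such that, if*

$$\lambda\ge C\log(Nnd/s)\qquad\text{and}\qquad N\ge\lambda^C\,\Gamma/s^2,\tag{8}$$

*then, in model (1) and in the logistic model, the sequential MALA achieves (4) in at most $\lambda^Cn\Gamma\sqrt D/s^4$ steps in total. Inequality (5) holds with $m=1/2$.*

For fixed $s$, part (a) covers $n\le N/\operatorname{polylog}$, with arbitrary activations and covariates. If $d=N$ and the covariates are Gaussian as above, part (b) covers

$$n\le D/\operatorname{polylog}(D),\qquad D=LN^2.$$

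The width may then be almost as small as $\sqrt n$. Part (c) gives the same range without centering, for example for a $\tanh$ network with $N$ linear outputs which are observed equally often.

The next result shows that (5) does not extend beyond the range (6) by more than logarithmic factors.

THEOREM 4 (A bottleneck above the number of weights). *Consider (1) and (2) with $s=1$, $\varphi=\tanh$ and i.i.d. $N(0,\mathrm{Id}/d)$ covariates. There are absolute constants $c,C>0$ such that, if $2\le N\le d/C$ and $n\ge CNd\log d$, the following holds with probability at least $1-e^{-cd}$. For the posterior $\pi$ there is a smooth $g:\mathbb R^D\to[0,1]$ with*
$$\operatorname{Var}_\pi(g)\ge1/5,\qquad\int|\nabla g|^2\,d\pi\le e^{-cd}.$$

The closest result on networks that we know is due to Tiwary, Jhajharia and Banerjee [17]. For classification they prove logarithmic Sobolev inequalities when $N\gg n^2$ with one hidden layer ($N\gg n$ for orthonormal covariates). For deep networks they require $N\gg n^3$ and restrict to a set of large posterior mass. Their bounds hold for all labels, whereas ours are averages. McDonald and Barron [12] treat one hidden layer with an $\ell^1$ prior when $Nd\ge C(\beta n)^2$, with $\beta$ an inverse temperature. The limit of infinite width at fixed $n$ is studied in [8].

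Local log-concavity is used in [13] and [20], where the algorithm must first be placed in the region of log-concavity, by an initializer or by side information. Failures from a bad start are exhibited in [2]. Introducing the data gradually is a classical device [6]; its analysis on average over the data appears in [20] for linear measurements. Weak Poincaré inequalities were chained along an annealing path in [9], where they come from covariance bounds, and a variant is derived from nonreconstruction in [7].

The new step here is in Section 2. We use a stationary Langevin path for $\pi_{j-1}$ as a curve along which $V_j$ is convex. This carries global mixing from one posterior to the next with only an additive loss.

We close with the limitations. The guarantees are averages over data drawn from the model. They persist, with error $e^{-\lambda/40}$, for data whose law has density at most $e^{\lambda/40}$ with respect to that of the model. ReLU activations are not covered, and for the usual network with a single Gaussian output we obtain only the range in (a). Our proposal variance scales as $D^{-1/2}$, and we make no claim about optimal tuning. Finally, the bottleneck in Theorem 4 separates relabelings of the units, so it does not imply computational hardness.

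**2. Synchronization of the Langevin diffusions.** In this section and the next we assume the hypotheses of Theorem 1. By rescaling $x$ we take $m=1$, so that $M\ge1$ and $r\le1$. We write $a\lesssim b$ if $a\le C(DJ\lambda/r)^Cb$ for an absolute constant $C$. By the choice of $C_0$, each of the finitely many such factors below is at most $e^{\lambda/100}$. We repeatedly use the fact that $X$ has law $\pi_j$ given $Y_{\le j}=(Y_1,\dots,Y_j)$.

Let $B^0,\dots,B^J$ be Brownian motions, independent of each other and of $(X,Y_{\le J})$. The *$j$-path from $x$* is the solution of

$$dZ_t^{j,x}=-\nabla V_j(Z_t^{j,x})\,dt+\sqrt2\,dB_t^j,\qquad Z_0^{j,x}=x.$$

Since $V_j$ is smooth and $e^{-V_j}$ is integrable, this diffusion does not explode and is reversible for $\pi_j$ ([1], Section 3.2). Denote its semigroup by $P_t^j$, and set

$$T=\lambda/2,\qquad K=\lceil144D\lambda^2/r^2\rceil,\qquad\tau=T/K\le r^2/(288D\lambda).$$

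PROPOSITION 5 (Loss of memory). *For each $j$ there is a probability measure $\mu_j$, depending only on $Y_{\le j}$, such that*
$$\delta_j:=\int\|P^j_{T+\tau}(x,\cdot)-\mu_j\|\,\pi_j(dx)\qquad\text{satisfies}\qquad\mathbb E\delta_j\lesssim e^{-\lambda/2}.$$

We need two lemmas. The first says that points typical for $\pi_{j-1}$ remain fairly typical for $\pi_j$.

LEMMA 6. *Suppose that $(X',Y_{\le j-1})$ has the same law as $(X,Y_{\le j-1})$, and that $X'$ is independent of $Y_j$ given $(X,Y_{\le j-1})$. Then, for measurable $0\le f\le1$,*
$$\mathbb Ef(X',Y_{\le j})\le e^{\lambda/10}\,\mathbb Ef(X,Y_{\le j})+3e^{-\lambda}.$$

PROOF. The left-hand side equals $\mathbb E\int f(X',Y_{\le j-1},y)\,p_j(y|X)\,dy$. Both $X$ and $X'$ lie in $G$, except with probability $2e^{-\lambda}$. When they do, (H2) lets us replace $p_j(y|X)$ by $e^{\lambda/10}p_j(y|X')$ at an additive cost $e^{-\lambda}$. Finally, $\mathbb E\int f(X',Y_{\le j-1},y)\,p_j(y|X')\,dy=\mathbb Ef(X,Y_{\le j})$. □

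Call a point $x$ *$j$-regular* if $\mathrm{Id}\preceq\nabla^2V_j\preceq M\,\mathrm{Id}$ on the ball of radius $r$ around $x$, and $|\nabla V_j(x)|\le2\lambda\sqrt D/r$. Call a $j$-path $Z$ *regular* if, for $i=0,\dots,K$, the point $Z_{i\tau}$ is $j$-regular and $\sup_{t\le\tau}|Z_{i\tau+t}-Z_{i\tau}|<r/4$.

LEMMA 7. (i) *The $j$-path from $X$ fails to be regular with probability $\lesssim e^{-\lambda}$.*

(ii) *If the $j$-path from $x$ is regular and $|x'-x|\le r/4$, then $|Z_T^{j,x'}-Z_T^{j,x}|\le e^{-T}|x'-x|$.*

(iii) *If $x$ is $j$-regular and $|x'-x|\le\rho\le r/4$, then $\|P_\tau^j(x,\cdot)-P_\tau^j(x',\cdot)\|\lesssim\rho+e^{-\lambda}$.*

PROOF. We omit the index $j$.

(i) Let $S$ be the set of points satisfying the Hessian condition in the definition of regularity. For $x\in S$ and a coordinate vector $e_a$,
$$V(x\mp re_a)\le V(x)\mp r\,\partial_aV(x)+1/2.$$
By translation invariance of Lebesgue measure, $\int_Se^{\pm r\partial_aV}d\pi\le e^{1/2}$. Markov's inequality gives $\pi(S\cap\{\pm r\partial_aV>2\lambda\})\le e^{-\lambda}$. With (H1), this shows that $X$ is regular except with probability $(2D+1)e^{-\lambda}$. By stationarity the same holds for each $Z_{i\tau}^X$.

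Within distance $r$ of a regular point, $|\nabla V|\le3\lambda\sqrt D/r$. There the drift moves the path by at most $r/96$ in time $\tau$. Also $\sup_{t\le\tau}|B_t|\le r/12$, except with probability $2De^{-\lambda}$. Hence, for regular $x$ and fixed data,

$$\mathbb P\Big(\sup_{t\le\tau}|Z_t^x-x|\ge r/4\Big)\le2De^{-\lambda}.\tag{9}$$

The Markov property and a union bound over $i\le K$ prove (i).

(ii) As long as the two paths are within $r/2$ of each other, both lie in the ball of radius $r$ around the latest point $Z_{i\tau}^x$. The noise cancels in their difference. Strong convexity on that ball gives
$$\frac d{dt}|Z_t^{x'}-Z_t^x|^2\le-2|Z_t^{x'}-Z_t^x|^2.$$
Thus the distance never reaches $r/2$, and the inequality holds up to time $T$.

(iii) Put $\tilde Z_t=Z_t^x+(1-t/\tau)(x'-x)$. Until $|Z_t^x-x|$ first reaches $r/4$, let
$$u_t=\nabla V(\tilde Z_t)-\nabla V(Z_t^x)-(x'-x)/\tau,$$
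and let $u_t=0$ afterwards. Then $|u_t|\le M\rho+\rho/\tau\le2\rho/\tau$.

The diffusion from $x'$ with additional drift $u$ coincides with $\tilde Z$ up to that time. By (9), it equals $Z_\tau^x$ at time $\tau$, except with probability $2De^{-\lambda}$. By Girsanov's theorem and Pinsker's inequality, its law at time $\tau$ is within $\rho/\sqrt\tau$ of $P_\tau(x',\cdot)$. □

PROOF OF PROPOSITION 5. Write $\Phi_j(x)=Z_T^{j,x}$. Draw $\hat X_{-1}$ from the prior, independently of everything else, and let $\hat X_j=\Phi_j(\hat X_{j-1})$. Given $(X,Y_{\le j})$, the law $\hat\mu_j$ of $\hat X_j$ depends only on $Y_{\le j}$. We shall show that $\hat X_j$ is nevertheless close to $\Phi_j(X)$.

For $j\ge1$ and $0\le i\le K$ put $X_{j,i}=Z_{i\tau}^{j-1,X}$. Let $E$ be the event that:

- $\hat X_{-1}$ is $0$-regular and the $0$-path from $X$ is regular;
- for every $j\ge1$ and $0\le i\le K$, the $j$-path from $X_{j,i}$ is regular.

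By stationarity, $X'=X_{j,i}$ satisfies the assumptions of Lemma 6. Moreover, $B^j$ is independent of $(X_{j,i},Y_{\le j})$. Apply that lemma with $f(x,Y_{\le j})$ equal to the probability, over $B^j$, that the $j$-path from $x$ is not regular. Lemma 7(i) and a union bound give

$$\mathbb P(E^c)\lesssim e^{-9\lambda/10}.$$

Set $\rho=(K+1)re^{-T}$. Then $\rho/r\lesssim e^{-\lambda/2}$, and in particular $\rho\le r/4$. We claim that on $E$,

$$|\hat X_j-\Phi_j(X)|\le\rho,\qquad j=0,\dots,J.\tag{10}$$

For $j=0$, global strong convexity of $V_0$ gives
$$|\hat X_{-1}-X|\le|\nabla V_0(\hat X_{-1})-\nabla V_0(X)|\le4\lambda\sqrt D/r\le Kr,$$
and $\Phi_0$ contracts all distances by $e^{-T}$.

Suppose that (10) holds for $j-1$, and consider the chain of points

$$X=X_{j,0},\quad X_{j,1},\quad\dots,\quad X_{j,K}=\Phi_{j-1}(X),\quad\hat X_{j-1}.$$

Each of its $K+1$ links has length at most $r/4$. For the first $K$ links this holds because the $(j-1)$-path from $X$ is regular. For the last it is the induction hypothesis. The $j$-path from the first endpoint of each link is regular. By Lemma 7(ii), the images under $\Phi_j$ of consecutive points are within $re^{-T}/4$ of each other. Summing over the links proves (10).

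On $E$ the point $\Phi_j(X)$ is $j$-regular. Take $\mu_j=\hat\mu_jP_\tau^j$. Conditioning on $(X,Y_{\le j})$, and then using Lemma 7(iii), we obtain

$$\mathbb E\delta_j\le\mathbb E\big\|P_\tau^j(\Phi_j(X),\cdot)-P_\tau^j(\hat X_j,\cdot)\big\|\lesssim\mathbb P(E^c)+\rho+e^{-\lambda}\lesssim e^{-\lambda/2}.\qquad\square$$

**3. Proof of Theorem 1.** Fix $j$ and write $V=V_j$, $\pi=\pi_j$. Let $Z$ be the $j$-path from $X$ and $B=B^j$. Let $\mathbb E_Y$ denote expectation given $Y_{\le j}$; under this conditioning $Z$ is stationary. Put $t=\sigma^2/2=1/(8M\lambda\sqrt D)$.

*The weak Poincaré inequality.* Let $0\le g\le1$ be measurable, and let $\chi$ be the spectral measure of $g-\pi(g)$ for minus the generator. Then

$$\int e^{-2(T+\tau)\theta}\chi(d\theta)=\operatorname{Var}_\pi(P^j_{T+\tau}g)\le\delta_j.$$

Since $T+\tau\le\lambda$, it follows that $\chi([0,1/20])\le\eta_j:=e^{\lambda/10}\delta_j$, where $\mathbb E\eta_j\lesssim e^{-2\lambda/5}$. For smooth $g$ of finite energy, $\int\theta\,\chi(d\theta)=\int|\nabla g|^2d\pi$. This proves (5).

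Next, $1-e^{-t\theta}\ge t/40$ for $\theta\ge1/20$, and $\mathbb E_Y(g(Z_t)-g(Z_0))^2=2\int(1-e^{-t\theta})\chi(d\theta)$. Therefore

$$\operatorname{Var}_\pi(g)\le\frac{20}t\,\mathbb E_Y\big(g(Z_t)-g(Z_0)\big)^2+\eta_j.\tag{11}$$

*Comparison with MALA.* As in [5], we compare one MALA step with the reversible diffusion. The Hessian is controlled only near the path, so we use the forward–backward martingale decomposition of Lyons and Zheng [11].

Let $f=\partial_aV$. Let $\mathcal M$ and $\hat{\mathcal M}$ be the local martingale parts, started at zero, of $f(Z_v)$ and $f(Z_{t-v})$ for $0\le v\le t$. By Itô's formula and reversibility,

$$2\big(f(Z_v)-f(Z_0)\big)=\mathcal M_v-\hat{\mathcal M}_t+\hat{\mathcal M}_{t-v}.$$

If $Z$ is regular, both quadratic variations are at most $2M^2t$. By the exponential martingale inequality, both processes are then bounded by $2M\sqrt{t\lambda}$, except on an event of probability $4e^{-\lambda}$. Set $u_v=(\nabla V(Z_v)-\nabla V(Z_0))/\sqrt2$ and take a union bound over $a$. Except with probability $\lesssim e^{-\lambda}$,

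$$\int_0^t|u_v|^2dv\le\frac92DM^2t^2\lambda<\frac1{8\lambda}.\tag{12}$$

Let $\bar u$ equal $u$ until $\int|u|^2$ reaches $1/(8\lambda)$, and zero afterwards. Define
$$\mathcal L=\exp\Big(\int_0^t\langle\bar u_v,dB_v\rangle-\frac12\int_0^t|\bar u_v|^2dv\Big).$$
The stochastic integral is below $-1/2$ with probability at most $e^{-\lambda}$. Hence $\mathbb P(\mathcal L<1/e)\le e^{-\lambda}$.

Under the measure with density $\mathcal L$, the process $\bar B=B-\int\bar u$ is a Brownian motion independent of $Z_0$. On the event (12), $Z_t=Z_0-t\nabla V(Z_0)+\sqrt2\bar B_t$, which is the proposal (3). Let $w(x,x')$ be the joint density of $x\sim\pi$ and of the proposal $x'$. We have shown that, for all measurable $0\le H\le1$,

$$\mathbb E_YH(Z_0,Z_t)\le e\iint Hw+\beta_j,\qquad\mathbb E\beta_j\lesssim e^{-\lambda},\tag{13}$$

where $\beta_j$ is the conditional probability that (12) fails or $\mathcal L<1/e$.

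The lazy MALA kernel $Q=Q_j$ has Dirichlet form

$$\mathcal D(g)=\langle g,g-Qg\rangle_\pi=\frac14\iint\big(g(x)-g(x')\big)^2\min\{w(x,x'),w(x',x)\}\,dx\,dx'.$$

Apply (13) to $H=(g(x)-g(x'))^2\,\mathbb 1\{w(x,x')\le w(x',x)\}$. The pair $(Z_0,Z_t)$ is exchangeable, so
$$\mathbb E_Y\big(g(Z_t)-g(Z_0)\big)^2\le2\,\mathbb E_YH(Z_0,Z_t)\le8e\,\mathcal D(g)+2\beta_j.$$
Together with (11), this gives

$$\operatorname{Var}_\pi(g)\le\frac{500}t\,\mathcal D(g)+\eta_j',\qquad\eta_j'=\eta_j+\frac{40\beta_j}t,\qquad\mathbb E\eta_j'\lesssim e^{-2\lambda/5}.$$

The spectrum of $Q$ lies in $[0,1]$, so $\operatorname{Var}_\pi(Qg)\le\operatorname{Var}_\pi(g)-\mathcal D(g)$. Also $0\le Qg\le1$. Iterating, and using $I\ge500\lambda/t$, we get

$$\operatorname{Var}_\pi(Q^Ig)\le\eta_j'+(1-t/500)^I\le\eta_j'+e^{-\lambda}.\tag{14}$$

*From one posterior to the next.* Let $j\ge1$, $f=d\pi_{j-1}/d\pi_j$ and $\kappa=e^{\lambda/10}$. Apply Lemma 6 to a fresh draw $X'$ from $\pi_{j-1}$ and to the indicator of $\{f>\kappa\}$. This gives

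$$\mathbb E\int(f-\kappa)_+\,d\pi_j=\mathbb E\big[\pi_{j-1}(f>\kappa)-\kappa\,\pi_j(f>\kappa)\big]\le3e^{-\lambda}.$$

Write $f=\kappa g+(f-\kappa)_+$, with $0\le g\le1$. By reversibility, $\pi_{j-1}Q_j^I$ has density $Q_j^If$ with respect to $\pi_j$. By (14),

$$\mathbb E\|\pi_{j-1}Q_j^I-\pi_j\|\le\kappa\big(\mathbb E\eta_j'+e^{-\lambda}\big)^{1/2}+6e^{-\lambda}\lesssim e^{-\lambda/10}.$$

Markov kernels contract total variation, so $\|\nu-\pi_J\|\le\sum_j\|\pi_{j-1}Q_j^I-\pi_j\|$. This proves (4). □

**4. Proofs of Theorems 2 and 3.** We use the following bound from [18], Theorems 1.2 and 1.3. Let $H_i$ be fixed symmetric $D\times D$ matrices. Let the $e_i$ be independent, and either standard Gaussian, or centered and bounded by one. Then

$$\mathbb P\Big(\Big\|\sum_ie_iH_i\Big\|\ge a\Big)\le2D\exp\Big(-\frac{a^2}{8\|\sum_iH_i^2\|}\Big).\tag{15}$$

PROOF OF THEOREM 2. We apply Theorem 1 to the $J=nq$ split observations. Averaging over the variables used for the splitting can only decrease the left-hand side of (4).

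Let $x,x'\in G$. In the logistic model the log-likelihood is $1$-Lipschitz in $F_k$, so the log-ratio in (H2) is at most $\Delta\le\lambda/10$. In model (1) it has law $N(a^2/2,a^2)$ with $a\le\Delta/(s\sqrt q)\le1$. In both cases (H2) holds, since $\lambda$ is large.

Write the negative log-likelihood of the $i$th observation as $\psi_i(F_{k(i)}(x))$. Then $0\le\psi_i''\le1/(qs^2)$, $|\psi_i'''|\le1$ and

$$\nabla^2V_j=\mathrm{Id}+\sum_{i\le j}\psi_i''\,\nabla F_{k(i)}\nabla F_{k(i)}^{\mathsf T}+\sum_{i\le j}\psi_i'\,\nabla^2F_{k(i)}.$$

Condition on $X$, assume $X\in G$, and evaluate this at $X$. The first sum lies between $0$ and $R\,\mathrm{Id}$. The variables $e_i=s\sqrt q\,\psi_i'$ are of the kind allowed in (15), and each $k$ occurs at most $q$ times. By (C1), the second sum has norm at most $1/4$, except with probability $2De^{-2\lambda}$. Also $\max_i|e_i|\le2\sqrt\lambda$, except with probability $2Je^{-2\lambda}$.

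When these bounds hold, each of the $J\le2\Theta^5$ likelihood terms has third derivative at most $7\Theta^4\sqrt\lambda$ on the unit ball around $X$. Thus $\nabla^2V_j$ changes by at most $1/4$ within distance $r=1/(56\Theta^9\sqrt\lambda)$ of $X$. For large $C_1$ the exceptional probabilities, including that of $G^c$, sum to at most $e^{-\lambda}$, and $\lambda\ge C_0\log(4DJ/r^2)$. Hence (H1) holds with $m=1/2$ and $M=R+2$. □

PROOF OF THEOREM 3. By (8), $\lambda\le N$. Apply Proposition 8 of Appendix A with $p=2\lambda$. Let $G$ be the set where each of the $n+3$ random variables estimated there is at most $e$ times its $L^p$ norm. By Markov's inequality, $G^c$ has probability at most $(n+3)e^{-2\lambda}\le e^{-\lambda}/2$.

On $G$ the norm in (C1) is at most $\lambda^{C'}\Gamma/N$, with $C'=C'(L,A)$. Condition (C2) holds with
$$R=\lambda^{C'}\Gamma/s^2,\qquad\Delta=C'\sqrt\lambda,\qquad\Theta=(\lambda Nnd/s)^{C''}.$$
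If $C$ in (8) is large, all assumptions of Theorem 2 follow. The number of steps is $nqI\le\lambda^Cn\Gamma\sqrt D/s^4$. □

## APPENDIX A.

Here we estimate the derivatives of the network (7) at a draw from the prior. Constants depend only on $L$ and $A$. Let $p_0=2+\log(Nn)$. For a random variable $\zeta$, write $\zeta\prec a$ if $\|\zeta\|_{L^p}\le Cp^Ca$ for all $p\ge p_0$. Such bounds can be added and multiplied, and they are preserved by maxima over at most $Nn$ terms.

PROPOSITION 8 (Curvature of deep networks). *With $\Gamma$ as in Theorem 3,*
$$\Big\|\sum_k(\nabla^2F_k)^2\Big\|\prec\frac\Gamma N,\qquad\Big\|\sum_k\nabla F_k\nabla F_k^{\mathsf T}\Big\|\prec\Gamma.$$
*Moreover, $\|F_k-\mathbb EF_k\|_{L^p}\le C\sqrt p$ for $p_0\le p\le2N$. The largest norm of a derivative of order one to three of any $F_k$, on the unit ball around $X$, is $\prec N^C$.*

With $\circ$ denoting the coordinatewise product, define the backward vectors

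$$a_k^L=c_k,\qquad b_k^l=\Pi_l\big(a_k^l\circ\varphi_l'(h_k^l)\big),\qquad a_k^{l-1}=N^{-1/2}\Pi(W^l)^{\mathsf T}b_k^l.$$

The chain rule gives

$$\nabla_{W^l}F_k=b_k^l(u_k^{l-1})^{\mathsf T}.\tag{16}$$

Let $\omega=1+N^{-1/2}\big(\max_k|W^1z_k|+\max_{l\ge2}\|W^l\|\big)$. Gaussian concentration gives $\|\omega\|_{L^p}\le C(1+\sqrt{p/N})$ for $p\ge p_0$. By induction over the layers, $|u_k^l|$, $|a_k^l|$ and $|b_k^l|$ are at most $C\omega^C$.

The role of the next bound in controlling the Hessian of a wide network was identified in [10].

LEMMA 9. *For every $l$, $\ \alpha_l:=\sqrt N\,\|\varphi_l''\|_\infty\max_k|a_k^l|_\infty\prec1$.*

PROOF. By assumption $\alpha_L\le A$. Let $l<L$, and suppose that $\alpha_i\prec1$ for $i>l$. Fix $k$ and omit it from the notation.

Given $u^{l-1}$, the coordinates of $W^lu^{l-1}$ are centered Gaussians of variance $|u^{l-1}|^2$. Since $|\Pi v|_\infty\le2|v|_\infty$, we get $|h^l|_\infty\prec1$ and $|u^l|_\infty\prec N^{-1/2}$.

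Let $\zeta$ be a column of $W^{l+1}$. Mark with a tilde the quantities computed after replacing this column by zero. Then $|h^{l+1}-\tilde h^{l+1}|\le|\zeta|\,|u^l|_\infty\prec1$. Each later layer is $A\omega$-Lipschitz, so $|h^i-\tilde h^i|\prec1$ for all $i>l$. For these $i$,

$$|b^i-\tilde b^i|\le\alpha_iN^{-1/2}|h^i-\tilde h^i|+A|a^i-\tilde a^i|.$$

Furthermore, $a^L=\tilde a^L$, and $|a^i-\tilde a^i|\le\omega|b^{i+1}-\tilde b^{i+1}|$ for $l<i<L$. Hence $|b^{l+1}-\tilde b^{l+1}|\prec N^{-1/2}$.

The vector $\tilde b^{l+1}$ is independent of $\zeta$ and has norm $\prec1$. Therefore
$$|\langle\zeta,b^{l+1}\rangle|\le|\langle\zeta,\tilde b^{l+1}\rangle|+|\zeta|\,|b^{l+1}-\tilde b^{l+1}|\prec1.$$
Taking the maximum over the columns and over $k$ completes the induction. □

A dot will denote the derivative in a direction $\xi=(\xi^1,\dots,\xi^L)\in\mathbb R^D$. We recall the Maurey–Pisier inequality ([14], Theorem 2.2). Let $f$ be a smooth function into a finite-dimensional normed space, whose derivative $Df$ has polynomial growth. If $X'$ is an independent copy of the standard Gaussian $X$, then for $p\ge1$,

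$$\mathbb E\|f(X)-\mathbb Ef(X)\|^p\le(\pi/2)^p\,\mathbb E\|Df(X)X'\|^p.\tag{17}$$

LEMMA 10. *Let $\Xi(x)$ be an $N\times n$ matrix with smooth columns $v_k(x)$, whose derivatives have polynomial growth. Put*
$$\theta_1=\sup_{|\xi|=1}\max_k|\dot v_k|,\qquad\theta_2^2=\sup_{|\xi|=1}\sum_k|\dot v_k|^2.$$
*If $\sqrt n\,\theta_1+\sqrt N\,\theta_2\prec a$, then $\|\Xi-\mathbb E\Xi\|\prec a$.*

PROOF. Given $X$, the matrix $D\Xi(X)X'=\sum_iX_i'\,\partial_i\Xi$ is a Gaussian series. By [18], Theorem 1.5, its norm exceeds $y$ with probability at most $(N+n)e^{-y^2/(2\varsigma)}$, where
$$\varsigma=\max\Big(\Big\|\sum_i\partial_i\Xi\,\partial_i\Xi^{\mathsf T}\Big\|,\Big\|\sum_i\partial_i\Xi^{\mathsf T}\partial_i\Xi\Big\|\Big).$$
Its conditional $L^p$ norm is thus at most $C\sqrt{p\varsigma}$ for $p\ge p_0$.

The first matrix in $\varsigma$ equals $\sum_kDv_k\,Dv_k^{\mathsf T}$, so its norm is at most $n\theta_1^2$. The quadratic form of the second, at a unit vector $y\in\mathbb R^n$, is $\|\sum_ky_kDv_k\|_{\mathrm{HS}}^2$. The matrix $\sum_ky_kDv_k$ has rank at most $N$, and operator norm at most $\theta_2$ by Cauchy–Schwarz. Hence $\varsigma\le\max(n\theta_1^2,N\theta_2^2)$. Now apply (17). □

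PROOF OF PROPOSITION 8. Differentiating the forward and backward recursions gives, with $\dot u^0=0$ and $\dot a^L=0$,

$$|\dot h^l|\le|\xi^lu^{l-1}|+\omega\sqrt N|\dot u^{l-1}|,\qquad\sqrt N|\dot u^l|\le A|\dot h^l|,$$

$$\sqrt N|\dot b^l|\le A\sqrt N|\dot a^l|+\alpha_l|\dot h^l|,\qquad\sqrt N|\dot a^{l-1}|\le|(\xi^l)^{\mathsf T}b^l|+\omega\sqrt N|\dot b^l|.$$

By Lemma 9 there is a random variable $\Omega\prec1$, not depending on $k$ or $\xi$, such that

$$\sqrt N|\dot u_k^l|\le\Omega\sum_{i\le l}|\xi^iu_k^{i-1}|,\tag{18}$$

$$\sqrt N|\dot b_k^l|\le\Omega\Big(\sum_{i\le L}|\xi^iu_k^{i-1}|+\sum_{i>l}|(\xi^i)^{\mathsf T}b_k^i|\Big).\tag{19}$$

Let $\mathsf U^l$ and $\mathsf B^l$ be the matrices with columns $u_k^l$ and $b_k^l$. For $|\xi|=1$,

$$\sum_k|\xi^iu_k^{i-1}|^2\le\|\mathsf U^{i-1}\|^2,\qquad\sum_k|(\xi^i)^{\mathsf T}b_k^i|^2\le\|\mathsf B^i\|^2.\tag{20}$$

By (16), $\langle\nabla F_k,\xi\rangle=\sum_l\langle b_k^l,\xi^lu_k^{l-1}\rangle$, and the $l$th block of $\nabla^2F_k\,\xi$ is $\dot b_k^l(u_k^{l-1})^{\mathsf T}+b_k^l(\dot u_k^{l-1})^{\mathsf T}$. Square and sum over $k$. In view of (18)–(20), the first two assertions follow once we prove

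$$\|\mathsf U^l\|\prec\sqrt\Gamma\quad(0\le l<L),\qquad\|\mathsf B^l\|\prec\sqrt\Gamma\quad(2\le l\le L).\tag{21}$$

In case (a) this is immediate, since there are $n$ columns of norm $\prec1$. In the other cases $\|\mathsf U^0\|^2=\Lambda\le\Gamma$, and we first bound the means of the remaining matrices in (21).

In case (b), permute the rows of $W^l$ and, if $l<L$, the columns of $W^{l+1}$ in the same way. This preserves the prior and permutes the coordinates of $u_k^l$ and $b_k^l$. Their means are therefore multiples of $\mathbf 1$. The vectors in question also lie in the range of $\Pi$, so their means vanish.

In case (c), for $1\le l<L$, changing the signs of both $W^l$ and $W^{l+1}$ changes the signs of $u_k^l$ and $b_k^l$. Their means again vanish. In the last layer $\mathbb Eb_k^L=m_kc_k$, where $m_k$ is the common mean of the coordinates of $\varphi_L'(h_k^L)$. We have $|m_k|\le A$, and $m_k=0$ if $\varphi_L$ is even. Thus $\|\mathbb E\mathsf B^L\|^2\le A^2\Gamma$.

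Now apply Lemma 10 successively to
$$\mathsf U^1,\dots,\mathsf U^{L-1},\ \mathsf B^L,\dots,\mathsf B^2.$$
At each step (18) and (19) give $\theta_1\prec N^{-1/2}$. By (20), the bound on $\theta_2$ involves only $\mathsf U^0$ and matrices earlier in this list, so $\theta_2\prec\sqrt{\Gamma/N}$. Since $n/N\le\Gamma$, this proves (21).

The bound on $F_k-\mathbb EF_k$ follows from (17), because $|\nabla F_k|\le C\omega^C$. Finally, on the unit ball around $X$ the value of $\omega$ changes by at most $3$. There $F_k$ is a composition of $O(L)$ linear, bilinear and coordinatewise maps, whose first three derivatives are bounded by $C(N\omega)^C$. The chain rule gives the last assertion. □

## APPENDIX B.

PROOF OF THEOREM 4. Put $\xi_k=\sqrt d\,z_k$, $\rho_i=|x_i|/\sqrt d$ and $v_i=x_i/|x_i|$. For a standard Gaussian $\zeta$, let
$$\psi_\rho(y)=\tanh(\rho y)-y\,\mathbb E[\zeta\tanh(\rho\zeta)],\qquad\psi=\psi_1,$$
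and let $\|\cdot\|_2$ be the Gaussian $L^2$ norm. The Hermite expansion of $\psi_\rho$ has no terms of degree below three. Hence, for standard Gaussians $\zeta,\zeta'$ with correlation $a$,

$$|\mathbb E\,\psi_\rho(\zeta)\psi(\zeta')|\le|a|^3\|\psi_\rho\|_2\|\psi\|_2.\tag{22}$$

Fix $0<\epsilon\le0.002$ such that $\|\psi_\rho-\psi\|_2\le0.01\|\psi\|_2$ for $|\rho-1|\le\epsilon$. Call $x$ *balanced* if all singular values of the matrix with rows $x_i/\sqrt d$ lie in $[1-\epsilon,1+\epsilon]$. For $N\le d/C$, a prior draw is balanced except with probability $2e^{-\epsilon^2d/8}$ ([19], Corollary 5.35). For balanced $x$ and every unit vector $v$,

$$|\rho_i-1|\le\epsilon,\qquad\sum_i\langle v_i,v\rangle^2\le1.01.\tag{23}$$

Define, for unit $v$,

$$\hat S(v)=\frac{\sqrt N}{n\|\psi\|_2^2}\sum_kY_k\,\psi(\langle v,\xi_k\rangle).$$

Its mean given $X=x$ is
$$S_x(v)=\|\psi\|_2^{-2}\sum_i\mathbb E\big[\psi_{\rho_i}(\langle v_i,\xi_1\rangle)\,\psi(\langle v,\xi_1\rangle)\big].$$
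For balanced $x$, (22) and (23) imply

$$S_x(v)\le1.03\max_i|\langle v_i,v\rangle|,\qquad S_x(v_j)\ge0.99-1.01\,(0.01)^{3/2}\ge0.98.\tag{24}$$

Given a balanced $X=x$, both $Y_k$ and $\psi(\langle v,\xi_k\rangle)$ are odd $C$-Lipschitz functions of $(\xi_k,\varepsilon_k)$. Their product is therefore subexponential, with an absolute constant. By Bernstein's inequality, $|\hat S(v)-S_x(v)|\le0.005$ except with probability $2e^{-cn/N}$.

The function $S_x$ is $C\sqrt{Nd}$-Lipschitz. So is $\hat S$ on the event $\sum_k(Y_k^2+|\xi_k|^2/d)\le Cn$, which has probability at least $1-e^{-n}$. Take a net of the sphere with mesh $c/d$ and at most $e^{Cd\log d}$ points. If $n/(Nd\log d)$ is large enough, then except with probability $e^{-d}$,

$$\sup_v|\hat S(v)-S_x(v)|\le0.01.\tag{25}$$

Let $\mathcal C$ be the set of balanced $x$ satisfying (25); it depends only on the data. We have shown that $\mathbb E\pi(\mathcal C^c)=\mathbb P(X\notin\mathcal C)\le e^{-3c_1d}$ for some $c_1>0$. Thus $\pi(\mathcal C^c)\le e^{-2c_1d}$ with probability at least $1-e^{-c_1d}$. Assume this, and fix $x^\circ\in\mathcal C$.

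For any $x\in\mathcal C$ and any $j$, (24) and (25) give $S_{x^\circ}(v_j)\ge0.96$. Hence $|\langle v_i^\circ,v_j\rangle|\ge0.9$ for some $i$. By (23), applied to $x^\circ$ and to $x$, this defines a bijection between the units of $x$ and those of $x^\circ$. Consider

$$f(x)=\frac1d\sum_{i\le N/2}\langle v_i^\circ,x_1\rangle^2.$$

On $\mathcal C$, this function exceeds $2/3$ if the first unit is matched with an index $i\le N/2$. Otherwise it is below $1/3$.

Let $g=\vartheta\circ f$, where $\vartheta$ is a fixed smooth nondecreasing function equal to $0$ below $1/3$ and to $1$ above $2/3$. Since $|\nabla f|^2\le5f/d$, the gradient of $g$ is bounded by an absolute constant. It vanishes on $\mathcal C$. As $d\ge2C$ is large, $\int|\nabla g|^2d\pi\le e^{-c_1d}$.

Both $\pi$ and $\mathcal C$ are invariant under permutations of the units. Therefore $\pi(g=1\mid\mathcal C)=\lfloor N/2\rfloor/N\in[1/3,1/2]$, and $\operatorname{Var}_\pi(g)\ge\frac29\pi(\mathcal C)\ge\frac15$. □
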